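\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ip}[2]{\left\langle #1, #2\right\rangle}

\begin{document}
\title[Self-Expanders to Inverse Curvature Flows]{A Short Proof of Rigidity and Existence for Self-Expanders to Inverse Curvature Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a three-part theorem of Chow, Chow and Fong on self-expanders to parabolic inverse curvature flows: the compact ones are round spheres, those with co-axial cylindrical ends are rotationally symmetric, and there are examples joining two cylinders of different radii.

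The first two parts follow by differentiating the equation once in polar coordinates. The third follows from a single Gaussian bound on the slope of the profile curve. This bound needs parabolicity only at the cylinder itself, so the other hypotheses of the original existence theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns hypersurfaces $F:\Sigma^n\to\R^{n+1}$, $n\ge2$, that move by dilation under the \emph{inverse $\rho$-flow}
\begin{equation}\label{eq:Flow}
\left(\frac{\partial F}{\partial t}\right)^\perp=-\frac1\rho\,\nu .
\end{equation}
The unit normal is $\nu$, and $\rho:\Gamma\to\R_+$ is evaluated at the principal curvatures $\lambda=(\lambda_1,\dots,\lambda_n)$. We assume that $\Gamma\subset\R^n$ is an open symmetric cone, and that $\rho$ is symmetric, $C^1$, homogeneous of degree $1$ and \emph{parabolic}, meaning that $\partial\rho/\partial\lambda_i>0$ on $\Gamma$ for all $i$. No convexity is required of $\rho$ or of $\Gamma$. Standard examples are:
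\begin{itemize}
\item $\rho=H=\sum_i\lambda_i$, which gives the inverse mean curvature flow;
\item $\rho=\sigma_k^{1/k}$ and $\rho=\sigma_{k+1}/\sigma_k$ on the appropriate G\aa rding cones, where $\sigma_k$ is the $k$-th elementary symmetric polynomial.
\end{itemize}

Gerhardt \cite{G} and Urbas \cite{U} showed that, for a class of concave $\rho$, closed star-shaped solutions become round after rescaling. The fixed points of the rescaled flow are the \emph{self-expanders}, that is, the solutions of
\begin{equation}\label{eq:Expander}
-\frac1\rho=\mu\ip{F}{\nu}
\end{equation}
with a constant $\mu>0$.

For $\rho=H$, Drugan, Lee, and Wheeler \cite{DLW} proved that compact self-expanders are spheres. They also constructed \emph{infinite bottles}, which are self-expanders of revolution joining two cylinders. Kwong, Lee, and Pyo \cite{KLP} extended the first result to speeds built from the $\sigma_k$. Drugan, Fong, and Lee \cite{DFL} proved that, for $\rho=H$, co-axial cylindrical ends force rotational symmetry. Chow, Chow, and Fong \cite{CCF} then obtained all three results for general $\rho$. The compact case has since been studied in warped products by Gao \cite{Gao}, who uses a $P$-function under further conditions on $\rho$ and $\Gamma$, and by Fong \cite{F}, who uses evolution equations for support functions. Our purpose is to give a shorter proof of the whole theorem of \cite{CCF}.

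For the two rigidity statements, the arguments of \cite{DFL,CCF} apply the strong maximum principle to the quotient of a rotation function by the support function. We keep this idea. In \cite{CCF} the equation for the quotient is assembled from variation formulae, two Jacobi-type equations and a quotient identity. We observe instead that the quotient is an angular derivative of $\log|F|$. In terms of $\log|F|$, a variable familiar from the study of star-shaped flows \cite{G,U}, equation \eqref{eq:Expander} contains only derivatives of the unknown. One differentiation therefore gives the equation we need.

The larger saving is in the existence statement. Following \cite{DLW}, the proof in \cite{CCF} takes seven lemmas. It locates an inflection point of the profile curve, excludes four kinds of breakdown in each of three situations, and bounds the radius separately at the two ends. We use the same profile equation, in a factored form that goes back to \cite{DLW} for $\rho=H$, but read it as a \emph{linear} first-order equation for the slope. If the initial slope is small, integration gives a Gaussian bound. Global existence, the bounds on the radius and the asymptotics all follow from this one bound.

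We prove the following.

\begin{theorem}[Main Theorem]\label{thm:Main}
Let $\rho$ and $\Gamma$ be as above.
\begin{enumerate}
\item Every compact self-expander to \eqref{eq:Flow} is a round sphere centered at the origin (Theorem \ref{thm:Compact}).
\item Suppose $(1,\dots,1,0)\in\Gamma$. A complete self-expander with one end, or two ends, $C^2$-asymptotic to round cylinders with a common axis is rotationally symmetric about that axis (Theorem \ref{thm:Ends}).
\item Suppose $(1,\dots,1,0)\in\Gamma$. There is a complete, two-ended, rotationally symmetric self-expander that lies between two co-axial cylinders of different radii and is $C^2$-asymptotic to one of them at each end (Theorem \ref{thm:Bottle}).
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{CCF}. There, part (3) is proved under three hypotheses on $\hat\rho(\xi):=\rho(1,\dots,1,\xi)$: it is defined on an interval $(-\alpha,\beta)$ with $\alpha>0$ and $\beta>1$, it tends to $0$ at $-\alpha$, and its derivative is bounded. We need only that the interval contains $0$.

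\section{Preliminaries}

All hypersurfaces are connected, immersed and without boundary. They are of class at least $C^3$, as is needed in \cite{CCF} too, where $\nu$ is differentiated twice. The second fundamental form is $h_{ij}=\ip{\partial_i\partial_jF}{\nu}$, so a sphere with its inward normal has positive principal curvatures. Put $u:=-\ip{F}{\nu}$. By homogeneity, \eqref{eq:Expander} is equivalent to
\begin{equation}\label{eq:Scaled}
u>0\quad\text{and}\quad\rho(u\lambda_1,\dots,u\lambda_n)=1/\mu .
\end{equation}
This equation is invariant under rotations and dilations about the origin.

Besides elementary ODE theory, we use two standard facts.

\begin{itemize}
\item \emph{Functions of eigenvalues} \cite{L}. Regard $\rho$ as a function of the symmetric matrices with eigenvalues in $\Gamma$. It is differentiable, and its gradient at $O\operatorname{diag}(\lambda)O^T$, with $O$ orthogonal, is
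\[
D\rho=O\operatorname{diag}\big(\partial_1\rho(\lambda),\dots,\partial_n\rho(\lambda)\big)O^T.
\]
Thus $D\rho$ is positive definite, and it is continuous because the orthogonal group is compact.
\item \emph{Hopf's strong maximum principle} \cite[Theorem 3.5]{GT}. Let $q\in C^2$ solve $a^{ij}\partial_i\partial_jq+b^i\partial_iq=0$ on a connected open set, with continuous coefficients and $(a^{ij})$ definite. If $q$ attains its maximum there, then $q$ is constant.
\end{itemize}

\section{Angular Derivatives of the Radial Function}

Since $u>0$, the position vector of a self-expander is nowhere tangent to it. Hence $\Sigma$ is locally a radial graph
\[
F=e^{w(x)}x
\]
over an open subset of $\Sp^n$. Let $p=\nabla w$ and $Q=\nabla^2w$ be the gradient and Hessian on $\Sp^n$ in a local orthonormal frame, and put $v=\sqrt{1+|p|^2}$. The usual formulae for radial graphs are
\[
\nu=\frac{p-x}{v},\qquad u=\frac{e^w}{v},\qquad
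(g_{ij})=e^{2w}(I+pp^T),\qquad (h_{ij})=\frac{e^w}{v}(I+pp^T-Q).
\]
The $u\lambda_i$ are the eigenvalues of $u\,g^{-1/2}hg^{-1/2}$, in which the factors $e^w$ cancel. So \eqref{eq:Scaled} reads
\begin{equation}\label{eq:Polar}
G(p,Q):=\rho\left(\frac{I-PQP}{v^2}\right)=\frac1\mu,\qquad\text{where } P=(I+pp^T)^{-1/2}.
\end{equation}

For a skew-symmetric $(n+1)\times(n+1)$ matrix $K$, define
\begin{equation}\label{eq:q}
q_K:=\frac{\ip{KF}{\nu}}{u}=\ip{Kx}{\nabla w}.
\end{equation}
The first expression is defined on all of $\Sigma$. The second shows that, locally, $q_K$ is the derivative of $w$ along the rotations $e^{tK}$.

\begin{lemma}\label{lma:Max}
If $q_K$ attains its maximum on a self-expander $\Sigma$, then it is constant.
\end{lemma}

\begin{proof}
For small $t$, the function $w(e^{tK}x)$ describes a rotated piece of $\Sigma$, so it also solves \eqref{eq:Polar}. Differentiating at $t=0$ gives
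\[
\frac{\partial G}{\partial Q_{ij}}\nabla_i\nabla_jq_K+\frac{\partial G}{\partial p_i}\nabla_iq_K=0 .
\]
The coefficients are continuous, and $\partial G/\partial Q=-v^{-2}P(D\rho)P$ is negative definite. By the strong maximum principle, the closed set on which $q_K$ is maximal is also open. It is therefore all of $\Sigma$.
\end{proof}

\section{Uniqueness of Compact Self-Expanders}

In the compact case, Lemma \ref{lma:Max} applies to every $K$.

\begin{theorem}\label{thm:Compact}
Every compact self-expander to \eqref{eq:Flow} is a round sphere centered at the origin.
\end{theorem}

\begin{proof}
Each $q_K$ is constant by Lemma \ref{lma:Max}. The constant is $0$, since $\nabla w=0$ where $|F|$ is largest. As $K$ varies, the vectors $Kx$ span $T_x\Sp^n$. So \eqref{eq:q} gives $\nabla w\equiv0$, and $|F|$ is constant. Thus $F$ is a local diffeomorphism from a compact manifold to a sphere. It is a covering, and hence a diffeomorphism because $n\ge2$.
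\end{proof}

\section{Asymptotically Cylindrical Self-Expanders}

After a rotation about the origin, we may take the axis of the asymptotic cylinders to be parallel to $e_{n+1}$. Write it as $b+\R e_{n+1}$, with $b\in\R^n=e_{n+1}^\perp$. In these coordinates, \cite[Definition 5.1]{CCF} takes the following form.

\begin{definition}\label{def:End}
An end of $\Sigma$ is \emph{$C^k$-asymptotic} to the cylinder of radius $r_0$ about this axis if it has a parametrization
\[
F=b+\big(r_0-f(\omega,h)\big)\omega+he_{n+1},\qquad\omega\in\Sp^{n-1}\subset\R^n,
\]
over $h\ge h_0$ or over $h\le-h_0$, such that $|\nabla^jf|=o(|h|^{-j})$ for $0\le j\le k$, uniformly in $\omega$, as $|h|\to\infty$.
\end{definition}

\begin{theorem}\label{thm:Ends}
Suppose $(1,\dots,1,0)\in\Gamma$. Let $\Sigma$ be a complete self-expander to \eqref{eq:Flow} with one or two ends, each $C^2$-asymptotic to a round cylinder about the same axis. Then the axis passes through the origin, and $\Sigma$ is rotationally symmetric about it.
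\end{theorem}

\begin{proof}
We first locate the axis. On each end, with a fixed choice of sign,
\[
\nu=\mp\omega+o(|h|^{-1}),\qquad u=\pm\big(r_0+\ip{b}{\omega}\big)+o(1).
\]
Taking $\omega\perp b$ and using $u>0$, we see that the upper sign holds. Then $\lambda\to r_0^{-1}(1,\dots,1,0)\in\Gamma$, so the limit of $u=1/(\mu\rho)$ does not depend on $\omega$. Hence $b=0$ and $u\to r_0$.

Now let $K$ be skew-symmetric with $Ke_{n+1}=0$. On each end $KF=(r_0-f)K\omega$ is bounded and orthogonal to $\omega$, so $q_K\to0$ at infinity. If $q_K\not\equiv0$, then $q_K$ or $q_{-K}=-q_K$ attains a positive maximum. By Lemma \ref{lma:Max} it is then a positive constant, which is impossible. Hence $q_K\equiv0$.

Thus $KF$ is a bounded tangent field on the complete manifold $\Sigma$. Its flow $\Phi_t$ exists for all $t$ and satisfies $F\circ\Phi_t=e^{tK}F$. Every rotation about the axis has the form $e^K$, so it preserves $F(\Sigma)$.
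\end{proof}

\begin{remark}
Second derivatives of $f$ were used only to show that $b=0$. If the axis is known to pass through the origin, then $C^1$-asymptotic ends suffice. The uniform bounds on $\partial\rho/\partial\lambda_i$ required for this in \cite[Remark 5.4]{CCF} are not needed, because Lemma \ref{lma:Max} uses ellipticity only locally.
\end{remark}

\section{Existence of Non-Cylindrical Self-Expanders}

Suppose $(1,\dots,1,0)\in\Gamma$. Then $\hat\rho(\xi)=\rho(1,\dots,1,\xi)$ is defined near $0$, and $\kappa:=\hat\rho(0)/\hat\rho'(0)$ is positive. We take $\mu=1/\hat\rho(0)$, the value for which cylinders about the $e_{n+1}$-axis are self-expanders.

Consider the hypersurface of revolution $F=r(h)\omega+he_{n+1}$, where $r>0$, with its inward normal. Writing $\dot r=dr/dh$, we have
\[
u=\frac{r-h\dot r}{\sqrt{1+\dot r^2}},\qquad
\lambda=\frac{1}{r\sqrt{1+\dot r^2}}\left(1,\dots,1,-\frac{r\ddot r}{1+\dot r^2}\right).
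\]
Provided that $r-h\dot r>0$, equation \eqref{eq:Scaled} becomes
\begin{equation}\label{eq:Profile}
\frac1{\hat\rho(0)}\,\hat\rho\left(-\frac{r\ddot r}{1+\dot r^2}\right)=\frac{r(1+\dot r^2)}{r-h\dot r}=1+z,
\qquad z:=\frac{\dot r\,(h+r\dot r)}{r-h\dot r}.
\end{equation}

\begin{theorem}\label{thm:Bottle}
For every sufficiently small $\varepsilon>0$, equation \eqref{eq:Profile} has a strictly increasing $C^3$ solution $r:\R\to(\frac12,\frac32)$ with $r(0)=1$, $\dot r(0)=\varepsilon$ and $r-h\dot r>0$. Its limits $r_\pm$ at $\pm\infty$ satisfy $0<r_-<1<r_+$, and
\begin{equation}\label{eq:Decay}
|r-r_\pm|+|\dot r|+|\ddot r|=O\big(|h|e^{-\kappa h^2/4}\big)\qquad\text{as }h\to\pm\infty .
\end{equation}
In particular, $r$ generates a complete, embedded, two-ended self-expander. It lies between the cylinders of radii $r_-$ and $r_+$, and its ends are $C^2$-asymptotic to them.
\end{theorem}

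\begin{proof}
Near $0$, the function $\hat\rho/\hat\rho(0)-1$ has a $C^1$ inverse $\psi$, with $\psi(0)=0$ and $\psi'(0)=\kappa$. Write $\psi(z)=z\,m(z)$, where $m$ is continuous and $m(0)=\kappa$. For small $z$, equation \eqref{eq:Profile} follows from
\begin{equation}\label{eq:ODE}
\ddot r=-\frac{1+\dot r^2}{r}\,\psi(z)=-A\,(h+r\dot r)\,\dot r,
\qquad A:=\frac{(1+\dot r^2)\,m(z)}{r\,(r-h\dot r)} .
\end{equation}
Both $z$ and $A$ are continuous functions of the triple $(r,\dot r,h\dot r)$ near $(1,0,0)$, where they equal $0$ and $\kappa$. We may therefore fix $\delta\in(0,\frac12)$ such that, on the open set
\[
\Omega:=\big\{(h,r,\dot r)\in\R^3:\ |r-1|+|\dot r|+|h\dot r|<\delta\big\},
\]
the right side of \eqref{eq:ODE} is defined and $C^1$, and $\kappa/2\le A\le2\kappa$. Note that $r-h\dot r>0$ on $\Omega$.

For $0<\varepsilon<\delta$, let $r$ be the maximal solution in $\Omega$ with $r(0)=1$ and $\dot r(0)=\varepsilon$. It is of class $C^3$. Integrating \eqref{eq:ODE} as a linear equation for $\dot r$ gives
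\[
\dot r(h)=\varepsilon\exp\left(-\int_0^hA\,s\,ds-\int_0^hA\,r\dot r\,ds\right)>0 .
\]
For either sign of $h$, the first integral is at least $\kappa h^2/4$. Since $r\dot r>0$, the second has absolute value at most $\kappa|r(h)^2-1|\le2\kappa$. Hence
\begin{equation}\label{eq:Gauss}
0<\dot r(h)\le\varepsilon\,e^{2\kappa}e^{-\kappa h^2/4}.
\end{equation}

It follows that $|r-1|+|\dot r|+|h\dot r|\le C\varepsilon$, where $C$ depends only on $\kappa$. Take $\varepsilon$ so small that $C\varepsilon\le\delta/2$. On bounded intervals of $h$ the solution then stays in a compact subset of $\Omega$, so it exists for all $h\in\R$.

Being bounded and strictly increasing, $r$ has limits with $\frac12\le r_-<1<r_+\le\frac32$. Finally, \eqref{eq:Decay} follows from \eqref{eq:Gauss}, from its integral over the tails, and from the bound $|\ddot r|\le2\kappa(|h|+1)\dot r$ given by \eqref{eq:ODE}. In particular, $f=r_\pm-r$ satisfies Definition \ref{def:End} with $k=2$.
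\end{proof}

Theorems \ref{thm:Compact}, \ref{thm:Ends} and \ref{thm:Bottle} together prove Theorem \ref{thm:Main}.

\begin{remark}
Theorem \ref{thm:Bottle} uses parabolicity only through $\hat\rho'(0)>0$. It applies, for instance, to $\rho=\sigma_k^{1/k}$ with $2\le k\le n-1$. The existence theorem of \cite{CCF} excludes these speeds, because $\hat\rho'$ is unbounded near the zero of $\hat\rho$. On the other hand, the bottles obtained here are close to a cylinder. Under their stronger hypotheses, the proofs in \cite{DLW,CCF} also follow an explicit set of initial data that need not be small. That information is not part of the statement of \cite[Theorem 1.1]{CCF}, and we have not reproved it.
\end{remark}

\end{document}
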